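\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lm}{Lemma}[section]
\newtheorem{tm}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cl}[lm]{Corollary}
\newtheorem*{tm*}{Theorem}

\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGO}{\mathrm{PGO}^+}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\KK}{\mathrm K}
\newcommand{\CK}{\mathrm{CK}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Co-multiplication in algebraic cobordism]{The co-multiplication in the algebraic cobordism of orthogonal groups}
\author{Claude}
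\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Hopf algebra structure of the algebraic cobordism, and hence of every free oriented cohomology theory, of all split groups of types $\mathsf B$ and $\mathsf D$. We also decide, for every split simple group and every prime, whether the basic summand of the Morava motive of the generic flag variety is decomposable. We find its complete decomposition for $\PGO_m$, and for $\mathsf E_8$ at height four.
\end{abstract}

\section*{Introduction}

Let $G$ be a split semisimple group and let $A^*$ be a free oriented cohomology theory in the sense of Levine--Morel~\cite{LM}. Petrov and Semenov~\cite{PS} showed that the $A^*$-motives of twisted flag varieties of $G$ are governed by the Hopf algebra $A^*(G)$. Its quotients are the generalized $J$-invariants, and the idempotents of its dual give motivic decompositions. For these purposes one needs the co-multiplication as well as the ring structure.

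For Chow groups modulo a prime the Hopf algebra is classical~\cite{Kac,BB,IKT}. For algebraic cobordism $\Omega^*$ much less is known. Yagita~\cite{Ya} obtained partial results for simply connected groups. Lanini, Xiong and Zainoulline~\cite{LXZ} described the co-multiplication in terms of moment graphs. Gandhi~\cite{Ga} gave an algorithm for the ring structure and carried it out in types $\mathsf A_1$, $\mathsf A_2$, $\mathsf B_2$.

The closest earlier work is due to Geldhauser, Lavrenov, Petrov and Sechin. They computed the Morava K-theory $\KK(n)^*(\SO_m)$ as a ring in~\cite{GLPS1} and as a Hopf algebra in~\cite{GLPS2}. The co-multiplication is obtained there from topological results of Rao~\cite{R97}, which have no counterpart for cobordism.

In this article we treat all free theories at once. Let $F$ be the formal group law of $A^*$. For a Laurent series $f(x)$ put $\bar f(x)=f([-1](x))$, and let
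$$
\alpha=[2](x)=\sum_{k\geq0}\delta_kx^{k+1},\qquad Df=\frac{f}{\bar\alpha}+\frac{\bar f}{\alpha}.
$$
The operator $D$ makes sense for every $F$, see Subsection~\ref{involution}. We put $\delta_k=0$ for $k<0$, and $\widetilde\Delta(z)=\Delta(z)-z\otimes1-1\otimes z$.

\begin{tm*}[Theorem~\ref{so}]
Let $s=\lfloor\frac{m-1}2\rfloor$. The $A^*(\pt)$-algebra $A^*(\SO_m)$ is generated by elements $e_1,\ldots,e_s$. Its defining relations say that, for $e=\sum e_ix^{-i-1}$, the series $\alpha e$ and $x^2(e\bar e+De)$ have no pole. The co-multiplication is
$$
\widetilde\Delta(e_k)=\sum_{i,j=1}^s\delta_{i+j-k}\,e_i\otimes e_j.
$$
\end{tm*}

For $\KK(n)^*$ the only non-zero $\delta_k$ is $\delta_{2^n-1}=v_n$, and a change of generators gives the main theorem of~\cite{GLPS2} (Corollary~\ref{recover}). We deduce the theorem from a similar one for the adjoint group $\PGO_m$ (Theorem~\ref{pgo}), whose Hopf algebra is in general not co-commutative. Spinor and half-spinor groups are obtained by dividing by one element (Corollary~\ref{spin}). In types $\mathsf A$ and $\mathsf C$ the ring $A^*(G)$ is generated by a first Chern class, on which $\Delta$ is given by $F$. Thus the co-multiplication is now known for all classical groups and all free theories.

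The proof is algebraic. We read off the co-multiplication from the action of the group on the cohomology of the quadric. Our generators come from the construction that Vishik used for Chow groups of orthogonal Grassmannians~\cite{V05}, \cite[\S86]{EKM}. Petrov, Wohlschlager and Zolotarev~\cite[Section~4]{PWZ} adapted that construction to cobordism. They expressed the Chern classes through the $2$-series, and found the quadratic relations approximately; Theorem~\ref{grass} gives these relations in closed form. The $2$-series plays a similar part in the bordism of the loop spaces of orthogonal groups~\cite{R89}.

In the last section we turn to motives. For a generic $G$-torsor $E$, the $\KK(n)$-motive of $E/B$ at a prime $p$ is a sum of Tate twists of one motive $\RR$. For $G=\SO_m$ and $p=2$ it is shown in~\cite{GLPS2} that $\RR$ is indecomposable for $m\leq2^{n+1}-2$ and has two summands of equal rank otherwise. We prove the following.

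\begin{tm*}[Theorems~\ref{criterion} and~\ref{decomposition}]
Let $G$ be a split simple group and $n\geq2$.
\begin{enumerate}
\item The motive $\RR$ is decomposable if and only if $\CH^*(G)/p$ has an indecomposable element of degree $(p^n-1)/(p-1)$.
\item Let $p=2$, $G=\PGO_m$ with $m\geq2^{n+1}$, and $r=\gcd(m,2^n)$. Then $\RR$ has one indecomposable summand of rank $2^{2^n-2}r$ and $r$ indecomposable summands of rank $2^{2^n-2}$.
\item Let $p=2$, $G=\mathsf E_8$ and $n=4$. Then $\RR$ has one indecomposable summand of rank $64$ and eight of rank $8$.
\end{enumerate}
\end{tm*}

We do not obtain a full formula for the co-multiplication in exceptional types. There we compute only the part of it which is needed for (1) and (3).

\section{Oriented cohomology theories and formal group laws}

\subsection{Free theories}

We work over a field of characteristic zero. The Lazard ring $\LL=\Omega^*(\pt)$ is graded by non-positive degrees. A free theory is $A^*=\Omega^*\otimes_{\LL}A^*(\pt)$, where $A^*(\pt)$ is a graded $\LL$-algebra. One has $\CH^*=\Omega^*/\LL^{<0}\Omega^*$, and for a prime $p$ we put $\Ch^*=\CH^*/p$.

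For $n\geq1$ let $q=p^n$. The connective Morava K-theory $\CK(n)^*$ has coefficients $\FF_p[v]$, where $v=v_n$ has degree $1-q$, and its formal group law satisfies $[p](x)=vx^q$. The periodic theory $\KK(n)^*$ has coefficients $K=\FF_p[v^{\pm1}]$.

We use localization, homotopy invariance and the self-intersection formula~\cite{LM}. The cobordism of a cellular variety is a free $\LL$-module and satisfies the K\"unneth formula.

\begin{lm}\label{frames}
Let $\mathcal E$ be a vector bundle on a smooth variety $Y$. The cobordism ring of the complement of its zero section is $\Omega^*(Y)/(c_{\mathrm{top}}(\mathcal E))$. The cobordism ring of its frame bundle is $\Omega^*(Y)/(c_i(\mathcal E),\ i>0)$.
\end{lm}
\begin{proof}
The first claim is the localization sequence. For the second, choose the vectors of a frame one at a time. Each step is an affine bundle over the complement of the zero section in the quotient of $\mathcal E$ by the vectors already chosen.
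\end{proof}

\subsection{Cohomology of split groups}\label{groups}

Let $G$ be split semisimple, with a Borel subgroup $B$. By~\cite[Theorem~5.1]{GZ},
\begin{equation}\label{gz}
A^*(G)=A^*(G/B)/\big(c_1(\mathcal L_\chi),\ \chi\text{ a character of }B\big).
\end{equation}
This is a commutative Hopf algebra, finite over $A^*(\pt)$, with nilpotent augmentation ideal~\cite{PS}. We denote by $\GG(G)=\Spec A^*(G)$ the corresponding group scheme.

Line bundles on $G$ are multiplicative, so each class $c_1(\mathcal L)$ defines a homomorphism from $\GG(G)$ to the formal group $F$. If $G'\to G$ is a central isogeny, then by~\eqref{gz} the group $\GG(G')$ is the common kernel of the homomorphisms attached to the additional characters.

\subsection{An involution on power series}\label{involution}

Put $\bar x=[-1](x)$, $y=x\bar x$ and $\alpha=[2](x)$. The involution $f\mapsto\bar f$ acts on $x$ only, not on the coefficients.

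The series $\alpha=x-_F\bar x$ is a unit multiple of $x-\bar x$, so it divides $f-\bar f$ for $f\in\LL[\![x]\!]$. Since $\bar\alpha=[-1](\alpha)$, we also have $1/\alpha+1/\bar\alpha\in\LL[\![x]\!]$. Hence
$$
Df=\frac f{\bar\alpha}+\frac{\bar f}\alpha=\Big(\frac1\alpha+\frac1{\bar\alpha}\Big)f+\frac{\bar f-f}{\alpha}
$$
preserves $\LL[\![x]\!]$. It is the push-pull operator of~\cite{CPZ} for $\mathrm{SL}_2$. It is linear over $\LL(\!(y)\!)$, and $D(x^j)\in x^{j-1}\LL[\![x]\!]$ for all $j\in\mathbb Z$. So it extends to $S(\!(x)\!)$ for every commutative $\LL$-algebra $S$.

The next facts are checked over torsion free rings and then hold in general. The series $Df$ and $f\bar f$ lie in $S(\!(y)\!)$, because the order of an invariant series is even. One has
\begin{equation}\label{trace}
f+\bar f=D(\bar\alpha f),\qquad(1+\alpha f)(1+\bar\alpha\bar f)=1+\alpha\bar\alpha\,(f\bar f+Df).
\end{equation}
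Finally, if $C=\alpha a+ux^N$, then
\begin{equation}\label{norm}
u\bar u\,y^N-C\bar C=\alpha\bar\alpha\,\big(a\bar a-D(a\bar C)\big).
\end{equation}

\section{Cobordism of maximal orthogonal Grassmannians}

\subsection{The tautological class}

Let $V$ be a split quadratic space of dimension $2N\geq4$, let $Q\subset\PP(V)$ be its quadric, and let $E_0\subset V$ be a maximal isotropic subspace. Let $X$ be the component of the maximal orthogonal Grassmannian which contains $E_0$, and let $E$ be its tautological bundle. Denote by $\xi_1,\ldots,\xi_N$ the Chern roots of $E^\vee\cong V/E$, and put
$$
C(x)=\prod_{i=1}^N(x+_F\xi_i)\in\Omega^*(X)[\![x]\!].
$$
Let $h=c_1(\OO_Q(1))$ and $l=[\PP(E_0)]\in\Omega^*(Q)$, and let $l_E=[\PP(E)]\in\Omega^*(X\times Q)$.

The complement $Q^\circ=Q\setminus\PP(E_0)$ is an affine bundle over $\PP(V/E_0)$. Hence
\begin{equation}\label{complement}
\Omega^*(Y\times Q^\circ)=\Omega^*(Y)[h]/(h^N)
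\end{equation}
for every smooth $Y$. Let $a=\sum_{i=0}^{N-1}a_ix^{N-1-i}$, with $a_i\in\Omega^i(X)$, be the polynomial such that $l_E$ restricts to $a(h)$ on $X\times Q^\circ$. The $a_i$ vanish at the point $E_0$, so they are nilpotent.

\begin{prop}\label{relations}
There is a series $u\in\Omega^*(X)[\![x]\!]$ such that
$$
C=\alpha a+ux^N\quad\text{and}\quad l_E=a(h)+u(h)\,l.
$$
Moreover, $a\bar a\equiv D(a\bar C)\bmod x^{2N}$.
\end{prop}
\begin{proof}
By localization, $l_E=a(h)+u_0(h)l$ for some polynomial $u_0$. The push-forward $\iota_*$ to $\Omega^*(X\times\PP(V))=\Omega^*(X)[x]/(x^{2N})$ sends $1$, $l$, $l_E$ to $\alpha$, $x^N$, $C$. So $C\equiv\alpha a+u_0x^N\bmod x^{2N}$. Put $u=(C-\alpha a)/x^N$. Then $u\equiv u_0\bmod x^N$, and the first claim follows from $h^Nl=0$.

The normal bundle of $\PP(E)$ in $X\times Q$ is $(E/\OO(-1))^\vee\otimes\OO(1)$. On $\PP(E)$ we may take $\xi_1=h$, and then its top Chern class is $\prod_{i\geq2}(h+_F\xi_i)$. Consider the universal power series $\nu=(C-\bar C)/\alpha$ in $x,\xi_1,\ldots,\xi_N$. The substitution $\xi_1=x$ kills $\bar C$ and turns $\nu$ into $\prod_{i\geq2}(x+_F\xi_i)$. By the self-intersection formula, $l_E^2=\nu(h)l_E$. In the same way $l^2=\nu_0(h)l$ with $\nu_0=(x^N-\bar x^N)/\alpha$.

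Applying $\iota_*$ to $l_E^2=(a(h)+u(h)l)^2$ gives
$$
\nu C\equiv\alpha a^2+2aux^N+u^2\nu_0x^N\mod x^{2N}.
$$
Multiply by $\alpha$, which is divisible by $x$, and subtract $C^2=(\alpha a+ux^N)^2$. We get
$$
C\bar C\equiv u^2y^N\equiv u\bar u\,y^N\mod x^{2N+1}.
$$
Now $\alpha\bar\alpha=-4x^2+\ldots$ and $\Omega^*(X)$ is torsion free. So~\eqref{norm} shows that $a\bar a-D(a\bar C)$ is divisible by $x^{2N-1}$. It is a series in $y$, hence divisible by $x^{2N}$.
\end{proof}

\subsection{Generators and relations}

The coefficients of $C$ are universal power series in the classes $c_i=c_i(E^\vee)$. So $C$ makes sense for any nilpotent elements $c_1,\ldots,c_N$ of an $\LL$-algebra.

\begin{tm}\label{grass}
For a commutative $\LL$-algebra $S$, the homomorphisms $\Omega^*(X)\to S$ correspond to the tuples $c_1,\ldots,c_N,a_0,\ldots,a_{N-1}$ of nilpotent elements of $S$ such that
\begin{equation}\label{two}
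C\equiv\alpha a\bmod x^N,\qquad a\bar a\equiv D(a\bar C)\bmod x^{2N}.
\end{equation}
\end{tm}
\begin{proof}
Take $M>\dim X$. Let $H_M$ be the quotient of $\LL[c_i,a_j]$ by the relations~\eqref{two} and by the $M$-th power of the ideal generated by the variables. It is a finite graded $\LL$-module, and Proposition~\ref{relations} gives a map $H_M\to\Omega^*(X)$. It suffices to show that this map is bijective for every such $M$.

Modulo $\LL^{<0}$ we have $\bar x=-x$, $\alpha=2x$ and $Df=(\bar f-f)/2x$. Put $c_0=1$. The first relation says that $c_N=0$ and $c_i=2a_i$ for $0<i<N$. The second says that
$$
\sum_{i+j=2k}(-1)^ja_i(a_j-c_j)=0\qquad\text{for all }k\geq0,
$$
where variables out of range are zero. For $k=0$ this is $a_0(a_0-1)=0$, so $a_0=0$. For $k>0$ it becomes
$$
a_{2k}+\sum_{i+j=2k,\ i,j>0}(-1)^ja_ia_j=0.
$$
These are the defining relations between the generators $\frac12c_i(E^\vee)$ of $\CH^*(X)$, a free abelian group of rank $2^{N-1}$~\cite[\S86]{EKM}. So our map is bijective modulo $\LL^{<0}$. By the graded Nakayama lemma it is surjective, and $H_M$ is generated by $2^{N-1}$ elements. Since $\Omega^*(X)$ is free of this rank, the map is bijective.
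\end{proof}

\section{Computation of the co-multiplication}

\subsection{Statement of results}

In this section $A^*$ is any free theory. We describe the Hopf algebra $A^*(\PGO_{2N})$ through its group of points.

\begin{tm}\label{pgo}
Let $N\geq2$ and let $S$ be a commutative $A^*(\pt)$-algebra. The $S$-points of $\GG(\PGO_{2N})$ are the pairs $(t,a)$, where $t\in S$ is nilpotent and $a\in S[x]$ is a polynomial of degree less than $N$ with nilpotent coefficients, such that for $C=(x+_Ft)^N$ one has
$$
[2](t)=0,\qquad C\equiv\alpha a\bmod x^N,\qquad a\bar a\equiv D(a\bar C)\bmod x^{2N}.
$$
Attach to such a pair the series $u=(C-\alpha a)/x^N$. Then the product is
$$
(t,a)(t',a')=\big(t+_Ft',\ \ a'(x+_Ft)+u'(x+_Ft)\,a(x)\bmod x^N\big).
$$
The series attached to the product is congruent to $u(x)\,u'(x+_Ft)$ modulo $\alpha$.
\end{tm}

\begin{tm}\label{so}
Let $m\geq3$ and $s=\lfloor\frac{m-1}2\rfloor$. The algebra $A^*(\SO_m)$ is the quotient of $A^*(\pt)[e_1,\ldots,e_s]$, $\deg e_i=i$, by the coefficients of the negative powers of $x$ in
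$$
\alpha e\quad\text{and}\quad x^2(e\bar e+De),\qquad\text{where }e=\sum_{i=1}^se_ix^{-i-1}.
$$
If $\alpha=\sum\delta_kx^{k+1}$, then $\widetilde\Delta(e_k)=\sum_{i,j=1}^s\delta_{i+j-k}\,e_i\otimes e_j$.
\end{tm}

Both statements commute with a change of coefficients, so we prove them for $A^*=\Omega^*$.

\subsection{Adjoint groups}

\begin{proof}[Proof of Theorem~\ref{pgo}]
Let $G=\PGO_{2N}\subset\PP(\operatorname{End}V)$. Let $\mathcal L$ be the restriction of $\OO(-1)$ to $G$, and put $t=c_1(\mathcal L^\vee)$. We pull back the classes $a_i$ along the map $G\to X$, $g\mapsto gE_0$.

\emph{The ring structure.} Take $M\geq\dim G$. Let $G_M$ be the complement of the zero section in $(\mathcal L^\vee)^{\oplus(M+1)}$. By Lemma~\ref{frames},
$$
\Omega^*(G_M)=\Omega^*(G)/(t^{M+1})=\Omega^*(G).
$$
A point of $G_M$ is an element $g\in G$ with an embedding of the line $\mathcal L_g$ into a fixed $(M+1)$-dimensional space. So $G_M$ maps to $X\times\PP^M$. The fiber over $(E,\ell)$ consists of the similitudes $V\otimes\ell\to V$ which carry $E_0\otimes\ell$ to $E$.

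Such a similitude gives an isomorphism $E_0\otimes\ell\cong E$, and its multiplier trivializes $\ell^{\otimes2}$. The similitudes which give the same data form a torsor under a vector group, namely the unipotent radical of the stabilizer of $E_0$. Thus $G_M$ is an affine bundle over the fiber product of the frame bundles of $E\otimes\OO(1)$ and $\OO(2)$.

By Lemma~\ref{frames}, $\Omega^*(G)$ is the quotient of $\Omega^*(X)[t]/(t^{M+1})$ by $[2](t)$ and by the Chern classes of $E\otimes\OO(1)$. The vanishing of the latter is equivalent to $c_i(E^\vee)=\binom Nit^i$ for all $i$. Under this substitution $C$ becomes $(x+_Ft)^N$. Since $M$ is arbitrarily large, Theorem~\ref{grass} gives the description of the points.

\emph{The co-multiplication.} Let $Y=G\times G$, with projections $g$ and $g'$. We denote by $t,a,u$ and $t',a',u'$ the pullbacks of our classes along $g$ and $g'$. For a map $f\colon Y\to G$ put $l_f=[\PP(fE_0)]\in\Omega^*(Y\times Q)$.

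The map $g$ defines an automorphism $\hat g$ of $Y\times Q$ over $Y$. The push-forward $\hat g_*=(\hat g^{-1})^*$ is an automorphism of the $\Omega^*(Y)$-algebra $\Omega^*(Y\times Q)$. It sends $l$ to $l_g$ and $l_{g'}$ to $l_{gg'}$. It sends $h$ to $h-_Ft=h+_Ft$, because $\hat g^*\OO(-1)\cong\OO(-1)\otimes g^*\mathcal L$. By Proposition~\ref{relations},
$$
l_{gg'}=\hat g_*\big(a'(h)+u'(h)l\big)=a'(h+_Ft)+u'(h+_Ft)\big(a(h)+u(h)l\big).
$$
Restricting to $Y\times Q^\circ$ and using~\eqref{complement}, we obtain the formula for $\Delta(a)$. The formula for $\Delta(t)$ holds since $\mathcal L$ is multiplicative.

For the last claim, substitute $x+_Ft$ for $x$ in $(x+_Ft')^N=\alpha a'+u'x^N$. This does not change $\alpha$, since $[2](t)=0$. We get
$$
(x+_Ft+_Ft')^N=\alpha\,\big(a'(x+_Ft)+u'(x+_Ft)a\big)+u'(x+_Ft)\,u\,x^N.
$$
Reducing the bracket modulo $x^N$ changes the coefficient $u'(x+_Ft)u$ by a multiple of $\alpha$.
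\end{proof}

\subsection{Special orthogonal groups}

\begin{proof}[Proof of Theorem~\ref{so}]
Put $N=s+1$. The group $\SO_{2N}$ is an affine bundle over the frame bundle of $E$. So $\Omega^*(\SO_{2N})=\Omega^*(X)/(c_i(E))$, and $\GG(\SO_{2N})$ is the subgroup $t=0$ of $\GG(\PGO_{2N})$.

The group $\SO_{2N-1}=\SO(V')$ also acts transitively on $X$. It is an iterated affine bundle over the frame bundle of $E'=E\cap V'$. Since $E/E'\cong V/V'$ is trivial, $E$ and $E'$ have the same Chern classes. Hence $\Omega^*(\SO_{2N})\to\Omega^*(\SO_{2N-1})$ is an isomorphism of Hopf algebras.

Put $t=0$ and $b=-a/x^N=\sum_{i=0}^se_ix^{-i-1}$, so that $u=1+\alpha b$. Write $\gamma(f)=f\bar f+Df$. By Theorem~\ref{pgo}, the relations say that the $e_i$ are nilpotent and that $\alpha b$ and $\gamma(b)$ have no pole. Moreover,
\begin{equation}\label{deltab}
\Delta(b)\equiv b\otimes1+1\otimes b+\alpha\,b\otimes b
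\end{equation}
modulo series without pole.

We now eliminate $e_0$. We have $b=e+e_0/x$, and $\alpha b$ has no pole if and only if $\alpha e$ has none. Assume this. By~\eqref{trace},
$$
\gamma(b)=\gamma(e)+e_0^2/y+e_0D(1/x)+e_0D(\bar\alpha e/\bar x).
$$
Here $D(1/x)\in y^{-1}+\LL[\![y]\!]$. The last term has at most a simple pole in $y$, because $\bar\alpha$ is a unit multiple of $\alpha$. So $\gamma(b)$ has no pole if and only if $x^2\gamma(e)$ has no pole and the coefficient of $y^{-1}$ in $\gamma(b)$ vanishes. The latter condition reads $e_0^2+(1+\kappa)e_0+\kappa'=0$, where $\kappa,\kappa'$ lie in the ideal $(e_1,\ldots,e_s)$. It has exactly one nilpotent solution.

The nilpotence of $e_1,\ldots,e_s$ follows from the relations. Indeed, suppose that over a field $e$ has a pole of order $k\geq2$. Then $e\bar e$ has a pole of order $2k$ and $De$ has a pole of order at most $k+1$. So $x^2\gamma(e)$ has a pole, a contradiction.

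Finally, $\alpha\,b\otimes b-\alpha\,e\otimes e$ has at most a simple pole, since $\alpha e$ has no pole. The coefficient of $x^{-k-1}$ in~\eqref{deltab} therefore gives the stated formula for $k\geq1$.
\end{proof}

\subsection{Spinor and half-spinor groups}

Let $\lambda$ be the first Chern class of the line bundle on $X$ attached to the half-spin weight. The square of this bundle is $\det E^\vee$. Hence
$$
\lambda=\exp_F\Big(\tfrac12\sum_i\log_F\xi_i\Big),
$$
which determines $\lambda$ in the torsion free ring of Theorem~\ref{grass}. Subsection~\ref{groups} gives the remaining groups of types $\mathsf B$ and $\mathsf D$.

\begin{cl}\label{spin}
There are isomorphisms of Hopf algebras $A^*(\Spin_m)\cong A^*(\SO_m)/(\lambda)$ and, for even $N$, $A^*(\mathrm{HSpin}_{2N})\cong A^*(\PGO_{2N})/(\lambda)$.
\end{cl}

\section{Morava K-theory of orthogonal groups}

In this section $p=2$ and $A^*=\KK(n)^*$, so $\alpha=vx^q$. The formal group law has no non-linear terms of degree less than $q$. Hence $\bar x=x-_F\alpha\equiv x+\alpha\bmod x^{2q-1}$, and for $u\in S[\![x]\!]$ we get
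\begin{equation}\label{taylor}
u\bar u\equiv u^2+\alpha\,u\,\frac{du}{dx}\mod x^{2q-1}.
\end{equation}

\subsection{Special orthogonal groups}

Put $s_0=\min(s,q-1)$. By~\eqref{taylor}, the class of $u\bar u$ modulo $x^{2q-2}$ depends only on $u$ modulo $x^{q-1}$.

\begin{prop}\label{units}
The $S$-points of $\GG(\SO_m)$ form the group of units $u$ of $S[x]/(x^{q-1})$ such that $u\equiv1\bmod x^{q-1-s_0}$ and $u\bar u\equiv1\bmod x^{2q-2}$.
\end{prop}
\begin{proof}
The series $\alpha e$ has no pole if and only if $e_i=0$ for $i\geq q$. Put $u=1+\alpha e$ and apply Theorem~\ref{so} together with~\eqref{trace} and~\eqref{deltab}.
\end{proof}

We now recover the main theorem of~\cite{GLPS2}. Write $\langle k\rangle=q-1-k$. Define new generators $f_1,\ldots,f_{s_0}$ by the unique factorization
$$
u\equiv\prod_{k=0}^{q-2}(1+w_kx^k)\bmod x^{q-1},\qquad w_k=vf_{\langle k\rangle},
$$
where $f_i=0$ for $i>s_0$.

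\begin{cl}[{\cite[Theorem~3.1]{GLPS2}}]\label{recover}
One has $\KK(n)^*(\SO_m)=K[f_1,\ldots,f_{s_0}]/(f_i^2-f_{2i})$. The element $1+vf_{q-1}$ is group-like, and for $0<k<q/2$
$$
\widetilde\Delta(f_{\langle2k\rangle})=\sum_{i=0}^{\nu_2(k)}v^{i+1}f_{\langle k/2^i\rangle}\otimes f_{\langle k/2^i\rangle}\prod_{j=0}^{i-1}\big(f_{\langle k/2^j\rangle}\otimes1+1\otimes f_{\langle k/2^j\rangle}\big).
$$
\end{cl}
\begin{proof}
By~\eqref{taylor}, the relation in Proposition~\ref{units} is $u^2\equiv1+\alpha u^{-1}du/dx\bmod x^{2q-2}$. Modulo $x^q$ it says that $w_k^2=0$ for $2k<q$. Given this, its two sides are
$$
1+v^2\sum_{i<q/2}f_i^2x^{2q-2-2i}\quad\text{and}\quad1+v^2\sum_{i<q/2}f_{2i}x^{2q-2-2i}.
$$
This gives the ring structure. The constant term $1+w_0$ of $u$ is multiplicative.

If $w^2x^{2k}=w'^2x^{2k}=c^2x^{2k}=0$ in characteristic $2$, then
$$
(1+wx^k)(1+w'x^k)(1+cx^k)=\big(1+(w+w'+c)x^k\big)\big(1+(ww'+c(w+w'))x^{2k}\big).
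$$
So two units are multiplied like binary numbers are added. For $k>0$ we have $\Delta(w_k)=w_k\otimes1+1\otimes w_k+c_k$, where the carry $c_k$ vanishes for odd $k$ and
$$
c_{2k}=w_k\otimes w_k+c_k\,(w_k\otimes1+1\otimes w_k).
$$
Solving this recursion gives the formula.
\end{proof}

\subsection{Adjoint groups}

\begin{prop}\label{extension}
Let $N\geq q$ and $r=\gcd(2N,q)$. There is an exact sequence
$$
1\to\GG(\SO_{2N})\to\GG(\PGO_{2N})\xrightarrow{\ t\ }\Spec K[t]/(t^r)\to1,
$$
in which $t$ acts on $\GG(\SO_{2N})$ by $u(x)\mapsto u(x+_Ft)$.
\end{prop}
\begin{proof}
We use Theorem~\ref{pgo}. The relation $[2](t)=0$ means $t^q=0$, and it implies $(x+_Ft)^q=x^q$. Thus $C$ is divisible by $x^q$. The congruence $C\equiv vx^qa\bmod x^N$ then fixes the lowest $N-q$ coefficients of $a$. The other $q$ coefficients correspond bijectively to the class of $u$ modulo $x^q$. The coefficients of $a$ are nilpotent if and only if those of $u-1$ are. By~\eqref{norm}, the last relation becomes
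$$
u\bar u\,y^N\equiv C\bar C\mod x^{2N+2q}.
$$
As $t=\bar t$, the series $C\bar C$ is a unit multiple of $(x+t)^{2N}$. It is divisible by $x^{2N}$ if and only if $\binom{2N}it^i=0$ for all $i>0$. Together with $t^q=0$, this means $t^r=0$. For such $t$ it remains to solve $u\bar u\equiv C\bar C/y^N\bmod y^q$, where the right side is congruent to $1$ modulo $t$.

By~\eqref{trace}, the map $u\mapsto u\bar u$ is a well-defined homomorphism $(S[x]/x^q)^\times\to(S[y]/y^q)^\times$. Both groups are smooth and connected of dimension $q$. The case $t=0$ shows that the identity component of the kernel is the finite group $\GG(\SO_{2N})$. So this homomorphism is an isogeny, hence faithfully flat. Therefore $\GG(\PGO_{2N})$ is faithfully flat over $K[t]/(t^r)$. The action of $t$ is given by the last claim of Theorem~\ref{pgo}.
\end{proof}

\section{Motivic decomposition of generic flag varieties}

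\subsection{Statement of results}

Let $G$ be a split simple group, $p$ a prime and $n\geq2$. Put $\GG=\Spec\KK(n)^*(G)$, and let $\DD=\KK(n)^*(G)^\vee$ be the dual algebra.

Let $E$ be a generic $G$-torsor. Its generalized $J$-invariant is the whole of $\KK(n)^*(G)$. By~\cite[Theorem~5.7]{PS}, the $\KK(n)$-motive of $E/B$ is a sum of Tate twists of a motive $\RR$ which has the same rank as $\DD$. Moreover, the direct sum decompositions of $\RR$ correspond, with preservation of ranks, to those of $\DD$ as a graded module over itself.

\begin{tm}\label{criterion}
The motive $\RR$ is decomposable if and only if $\Ch^*(G)$ has an indecomposable element of degree $d=(p^n-1)/(p-1)$.
\end{tm}

\begin{tm}\label{decomposition}
Let $p=2$.
\begin{enumerate}
\item Let $G=\PGO_m$ with $m\geq2^{n+1}$ even, and let $r=\gcd(m,2^n)$. Then $\RR$ is the sum of one indecomposable motive of rank $2^{2^n-2}r$ and $r$ indecomposable motives of rank $2^{2^n-2}$.
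\item Let $G=\mathsf E_8$ and $n=4$. Then $\RR$ is the sum of one indecomposable motive of rank $64$ and eight indecomposable motives of rank $8$.
\end{enumerate}
\end{tm}

For simply connected $G$ the minimal generators of $\Ch^*(G)$ have the following degrees, each occurring once~\cite{Kac}. In the cases not listed, $\Ch^*(G)=\FF_p$.
$$
\begin{array}{l|llll}
p=2&\Spin_m\colon\text{odd }i,\ 3\leq i\leq s&\mathsf G_2,\mathsf F_4,\mathsf E_6\colon3&\mathsf E_7\colon3,5,9&\mathsf E_8\colon3,5,9,15\\
p=3&\mathsf F_4,\mathsf E_6,\mathsf E_7\colon4&\mathsf E_8\colon4,10\\
p=5&\mathsf E_8\colon6
\end{array}
$$

\subsection{Finite group schemes}

Putting $v=1$, we may regard $\GG$ as an infinitesimal group scheme over $\FF_p$ with a $\mathbb Z/(q-1)$-grading. It is unipotent if and only if the augmentation ideal of $\DD$ is nilpotent. In this case $\RR$ is indecomposable. The next two lemmas hold for any infinitesimal group with such a grading.

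\begin{lm}\label{orbits}
Suppose that $\OO(\GG)$ is generated by elements whose degrees lie in a set $\Sigma\subset\mathbb Z/(q-1)$, and that $\Sigma$ contains no orbit of the multiplication by $p$. Then $\GG$ is unipotent.
\end{lm}
\begin{proof}
The Lie algebra of $\GG$ is concentrated in the degrees dual to $\Sigma$, and the $p$-th power multiplies degrees by $p$. So its homogeneous elements are nilpotent in $\DD$. They form a set closed under brackets. By Jacobson's theorem~\cite[Chapter~II, \S2]{Ja} they generate a nilpotent associative algebra. Thus the Frobenius kernel $\GG_1$ is unipotent. The quotient $\GG/\GG_1$ embeds into the Frobenius twist of $\GG$, so its Frobenius kernel is unipotent too. Induction on the order finishes the proof.
\end{proof}

\begin{lm}\label{clifford}
Let $p=2$. Let $\NN\subset\GG$ be a homogeneous commutative normal subgroup which is the product of $\mu_2$ and a unipotent group. Suppose that $\GG/\NN$ is unipotent of order $r$, and that the non-trivial character $\chi$ of $\NN$ has trivial stabilizer in $\GG/\NN$. Then $\DD$ is the sum of one indecomposable graded module of rank $|\GG|/2$ and $r$ indecomposable graded modules of rank $|\GG|/2r$.
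\end{lm}
\begin{proof}
The subgroup $\mu_2$ is preserved by all automorphisms of $\NN$. So it is normal in $\GG$, hence central. Its two characters split $\DD$ into a product $\DD_0\times\DD_1$ of algebras of equal rank. The algebra $\DD_0$ is local, since $\GG/\mu_2$ is unipotent.

A non-zero $\DD_1$-module $M$ is a $\GG$-equivariant coherent sheaf on the Cartier dual of $\NN$, supported at $\chi$. Its restriction to the orbit of $\chi$ is a non-zero equivariant sheaf on $\GG/\NN$, hence locally free. So $M$ has rank at least $r$, also after an extension of scalars.

If $M$ is simple, it contains $\chi$ as an $\NN$-module. It is then a quotient of $\DD\otimes_{\OO(\NN)^\vee}\chi$, which has rank $r$. So this graded module is the only simple $\DD_1$-module, and it is absolutely simple. Hence $\DD_1$ is the sum of $r$ shifted copies of its projective cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomposition}\,(1)]
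Take $\NN=\GG(\SO_m)$. It has order $2^{q-1}$ by Corollary~\ref{recover}. By Proposition~\ref{units} it is the product of the constants $u\in\mu_2$ and the unipotent group of the $u$ with $u(0)=1$, and $\chi(u)=u(0)$. By Proposition~\ref{extension}, $\GG/\NN$ is a subgroup of order $r$ in $F$. It is unipotent because $F$ has height $n\geq2$.

An $S$-point $t$ of $\GG/\NN$ fixes $\chi$ if and only if $u(t)=u(0)$ in $S\otimes\OO(\NN)$. Write $u=\sum u_kx^k$. Since $q\geq4$, we have $u_1=u(0)\,vf_{q-2}\neq0$. Apply to $u(t)-u(0)$ a linear form on $\OO(\NN)$ which is $1$ on $u_1$. We get $t\,(1+t\cdot(\ldots))=0$, so $t=0$. Now Lemma~\ref{clifford} applies.
\end{proof}

\subsection{Idempotents for exceptional groups}

By a derivation on an augmented algebra we mean a linear form which vanishes on $1$ and on the square of the augmentation ideal. The next lemma is an elementary case of Vishik's theorem that the relations in cobordism have positive codimension~\cite{V15}.

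\begin{lm}\label{positive}
Let $I$ be the augmentation ideal of $\CK(n)^*(G)$. Write $I$ or $I/I^2$ as a sum of cyclic graded $\FF_p[v]$-modules. Then the torsion summands are generated in degrees at least $q$. In particular, a derivation on $\Ch^*(G)$ supported in a degree less than $q$ lifts to a homogeneous derivation $\CK(n)^*(G)\to\FF_p[v]$.
\end{lm}
\begin{proof}
The augmentation ideal of $\CK(n)^*(G/B)$ has a homogeneous basis in positive degrees. By~\eqref{gz}, both modules are quotients of it by submodules generated in positive degrees. A summand $\FF_p[v]/(v^k)$ generated in degree $j$ has a relation in degree $j-k(q-1)$, which must therefore be positive.
\end{proof}

We will use Vishik's symmetric operations~\cite[Section~7]{V16}. Reducing the components of the total symmetric operation modulo $p$ and $\LL^{<0}$, one obtains operations $\Phi_j\colon\Omega^i\to\Ch^{pi+j}$, $j\geq0$, which commute with pullbacks. Put $\phi=\Phi_0$, and let $P^k$ be the Steenrod operations on $\Ch^*$. The addition and product formulas of~\cite{V16} reduce to the following.
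\begin{itemize}
\item[(a)] $\phi(z+z')=\phi(z)+\phi(z')+\frac1p\big((z+z')^p-z^p-z'^p\big)$.
\item[(b)] $\phi(zz')$ is a linear combination of the terms $\Phi_j(z)P^k(z')$ and $P^k(z)\Phi_j(z')$, with coefficients depending only on the degrees.
\end{itemize}
A class $c\in\LL^{<0}$ vanishes in $\Ch^*$. So (b) has the following consequence.
\begin{itemize}
\item[(c)] For $c\in\LL^{<0}$ one has $\phi(cz)=\eta(c)P^k(z)$. Here $k$ is determined by the degrees, and $\eta(c)\in\FF_p$ depends only on $c$ and $\deg z$. The function $\eta$ is additive, and $\phi(cz)=0$ for decomposable $c$.
\end{itemize}

\begin{prop}\label{toral}
Let $G$ be simply connected of exceptional type, and suppose that $\Ch^*(G)$ has a generator of degree $d=(q-1)/(p-1)$. Let $b$ be the derivation dual to it, and let $\tilde b$ be its lift to $\CK(n)^*(G)$. Then $\tilde b^p=\kappa v\tilde b$ with $\kappa\in\FF_p^\times$.
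\end{prop}
\begin{proof}
We first note that $b\circ P^k=0$ for $k>0$. Indeed, the Steenrod algebra is generated by the $P^{p^i}$, and $b\circ P^{p^i}$ is a derivation supported in degree $d-p^i(p-1)$. By the table, either $d=p+1$ is the lowest degree of a generator, or $p=2$ and $d=15$. In both cases there is no generator in that degree. The total Steenrod operation commutes with $\Delta$, so also $b^{p-1}\circ P^k=0$ for $k>0$. Further, $b^p$ is a derivation supported in degree $pd$, so $b^p=0$.

Let $e\in\Omega^d(G)$ lift the generator. Write
$$
\Delta(e)=e\otimes1+1\otimes e+\sum_ic_i\,z_i\otimes z_i',
$$
where the $c_i\in\LL$ are homogeneous and the $z_i,z_i'$ are homogeneous of positive degree. If $c_i\in\mathbb Z$, we absorb it into $z_i$. Apply the form $\ell=b\otimes b^{p-1}$ to the identity $\Delta(\phi(e))=\phi(\Delta(e))$. The left side gives $b^p(\phi(e))=0$. We expand the right side by (a).

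The terms $\phi(e)\otimes1$ and $1\otimes\phi(e)$ are killed by $\ell$. The mixed terms formed from $e\otimes1$ and $1\otimes e$ give $b(e)\,b^{p-1}(e^{p-1})=(p-1)!$.

Let $c_i=1$. Then $z_i$ and $z_i'$ have degrees less than $d$. So $b$ kills all multiples of $z_i$ and all $P^k(z_i)$, and $b^{p-1}$ kills all $P^k(z_i')$. Hence $\ell$ kills the mixed terms containing $z_i\otimes z_i'$. By (b) it also kills $\phi(z_i\otimes z_i')$.

Let $c_i\in\LL^{<0}$. This summand gives no mixed terms, and by (c) it contributes $\eta(c_i)\,b(z_i)\,b^{p-1}(z_i')$. The contribution vanishes unless $\deg z_i=d$ and $\deg z_i'=q-1$. In that case $c_i\in\LL^{1-q}$. Summing over these indices we obtain
\begin{equation}\label{phi}
0=(p-1)!+\sum_i\eta(c_i)\,b(z_i)\,b^{p-1}(z_i').
\end{equation}

The form $\tilde b$ lowers degrees by $d\leq q-1$. So it vanishes on the elements of positive degree other than $d$. Likewise $\tilde b^{p-1}$ vanishes on the elements of positive degree other than $q-1$. Hence
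$$
\tilde b^p(e)=\sum_i\bar c_i\,b(z_i)\,b^{p-1}(z_i'),
$$
where the sum is over the same indices and $\bar c_i$ is the image of $c_i$ in $\FF_pv$. The map $c\mapsto\bar c$ identifies the quotient of $\LL^{1-q}$ by $p$ and by the decomposable elements with $\FF_pv$. By (c), $\eta$ factors through this quotient. So~\eqref{phi} forces $\tilde b^p(e)\neq0$.

Finally, $\tilde b^p$ is a derivation which lowers degrees by $pd=d+q-1$. It can be non-zero only on generators of degrees $d$ and $pd$, and there is no generator of degree $pd$. So $\tilde b^p=\kappa v\tilde b$ with $\kappa\neq0$.
\end{proof}

For torsors whose motive is built from Rost motives, a splitting of this kind was found by Sechin and Semenov~\cite{SS}.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $G'$ be the simply connected cover of $G$. By Subsection~\ref{groups}, $\Ch^*(G)$ and $\Ch^*(G')$ have the same indecomposable elements in degrees greater than $1$. Also, $\GG(G')$ is the kernel of a homomorphism from $\GG$ to a power of $F$, and the finite subgroups of such a power are unipotent since $n\geq2$. So $\GG$ is unipotent if $\GG(G')$ is, and the dual algebra for $G'$ is a subalgebra of $\DD$. If $\Ch^*(G')=\FF_p$, then $\GG(G')$ is trivial and there is nothing to prove.

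Let $G'=\Spin_m$ and $p=2$, so $d=q-1$. If $s<d$, then $\GG(\SO_m)$ is unipotent by Proposition~\ref{units}, and so is its subgroup $\GG(G')$. If $s\geq d$, the constants form a subgroup $\mu_2\subset\GG(\SO_m)$. It maps trivially to $F$, so it lies in $\GG(G')$. This gives a non-trivial idempotent of degree $0$ in $\DD$.

Let $G'$ be exceptional. If there is a generator of degree $d$, then $(\kappa v)^{-1}\tilde b^{p-1}$ is a non-trivial idempotent of degree $0$ by Proposition~\ref{toral}. Otherwise $n\geq3$, and we check that Lemma~\ref{orbits} applies to $\GG(G')$.
\begin{itemize}
\item For $q=8$ the degrees modulo $7$ lie in $\{1,2,3,5\}$. The orbits are $\{0\}$, $\{1,2,4\}$ and $\{3,6,5\}$.
\item For $q=16$ the group is not $\mathsf E_8$, so the degrees lie in $\{3,5,9\}$. Their orbits are $\{3,6,12,9\}$ and $\{5,10\}$.
\item For $q=27$ the degrees lie in $\{4,10\}$, a proper subset of the orbit $\{4,12,10\}$.
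\item In all other cases $pj<q-1$ for every degree $j$ in the table, and $pj$ is not such a degree.\qedhere
\end{itemize}
\end{proof}

\subsection{The group $\mathsf E_8$}

By~\cite{Kac,IKT},
$$
\Ch^*(\mathsf E_8)=\FF_2[e_3,e_5,e_9,e_{15}]/(e_3^8,e_5^4,e_9^2,e_{15}^2),
$$
where $e_3,e_5,e_9$ are primitive and
\begin{equation}\label{ikt}
\widetilde\Delta(e_{15})=e_3^2\otimes e_9+e_5^2\otimes e_5+e_3^4\otimes e_3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{decomposition}\,(2)]
Put $H=\CK(4)^*(\mathsf E_8)$ and lift the $e_i$ to $H$.

\emph{Step 1: $H$ is free, so $|\GG|=128$.} The quotient of $H$ by its torsion is a Hopf algebra. So the image of the torsion in $\Ch^*(\mathsf E_8)$ is a Hopf ideal. If it were non-zero, its elements of lowest degree would be primitive. By Lemma~\ref{positive} they would have degree at least $16$. But a decomposable primitive element is a square~\cite[Proposition~4.21]{MM}, and the primitive squares are spanned by $e_3^2,e_3^4,e_5^2$. Thus all primitive elements have degree at most $15$.

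\emph{Step 2: the Frobenius kernel $\NN$ of $\GG$.} By Lemma~\ref{positive}, the Lie algebra of $\GG$ has a basis $b_3,b_5,b_9,b_{15}$ dual to the $e_i$ and defined over $\FF_2[v]$. Compare degrees modulo $15$. We see that $b_3,b_5,b_9$ commute, that $b_3^2=b_5^2=0$ and $b_9^2\in Kb_3$, and that $[b_{15},b_i]=\epsilon_ivb_i$ with $\epsilon_i\in\FF_2$. By Proposition~\ref{toral}, $b_{15}^2=vb_{15}$.

We claim that $\epsilon_i=0$. By~\eqref{ikt}, $b_{15}$ is central modulo $v$. Hence
$$
(b_{15}\otimes\mathrm{id}-\mathrm{id}\otimes b_{15})\Delta=v\theta,
$$
where the operator $\theta\colon H\to H$ has degree $0$, satisfies the Leibniz rule, and satisfies $\Delta\theta=(\theta\otimes1+1\otimes\theta)\Delta$. Modulo $v$ we have $\theta e_i=\epsilon_ie_i$ for $i=3,5,9$, and $\theta e_{15}$ is decomposable. By~\eqref{ikt},
$$
\widetilde\Delta(\theta e_{15})\equiv\epsilon_9\,e_3^2\otimes e_9+\epsilon_5\,e_5^2\otimes e_5+\epsilon_3\,e_3^4\otimes e_3\mod v.
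$$
The left side is symmetric, since $\theta e_{15}$ reduces to a polynomial in the primitive elements $e_3,e_5,e_9$. This proves the claim.

So $\NN$ is commutative of order $16$, and it is the product of $\mu_2$ and a unipotent group. The differential of its non-trivial character $\chi$ is $b\mapsto v\,b(e_{15})$.

\emph{Step 3: the action on $\chi$.} Consider the functions $\varphi_i(g)=(\operatorname{Ad}_gb_i)(e_{15})$. They belong to $H$ and have degree $15-i$. They descend to $\GG/\NN$ because $\NN$ is commutative, and for $i=5,9$ they vanish on the stabilizer of $\chi$. By~\eqref{ikt}, $\varphi_9\equiv e_3^2$ and $\varphi_5\equiv e_5^2$ modulo $v$. Hence these two functions generate an algebra of rank at least $8=|\GG/\NN|$, which must be the whole of $\OO(\GG/\NN)$.

It follows that the stabilizer of $\chi$ in $\GG/\NN$ is trivial. It also follows that $\GG/\NN$ is unipotent, by Lemma~\ref{orbits} with $\Sigma=\{6,10\}$. Lemma~\ref{clifford} with $r=8$ finishes the proof.
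\end{proof}

\end{document}
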